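\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\iu}{\mathrm{i}\mkern1mu}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Exact factorization of the scattering matrix and Fano line shapes in subwavelength resonator arrays}
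\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic screen of high-contrast resonators has sharp, asymmetric features in its transmission spectrum. For an inversion-symmetric pair of resonators with contrast $\delta$, the scattering matrix is known at frequencies $O(\delta^{1/2})$ up to an error $O(\delta^{1/2})$. We replace this approximation by an identity which holds for any number of resonators, without symmetry or non-degeneracy assumptions, on the whole first radiation continuum. The scattering matrix is a convergent power series in $\delta$ times a rational unitary factor that carries the resonances. At low frequencies we obtain the transmission and reflection coefficients with \emph{relative} error $O(\delta)$, which determines the Fano line shape. Apart from a borderline case, a tilted dimer at normal incidence reflects totally at two frequencies above its transmission peak, at two frequencies below it, or at none, and all three cases occur. We also prove that flat dimers have bound states in the continuum at every angle from the normal.
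\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35J05, 35C20, 35P25, 35B34, 47A68.

\smallskip
\noindent\textbf{Keywords:} Fano resonance, scattering matrix, metascreen, capacitance matrix, Blaschke--Potapov product, bound state in the continuum

\section{Introduction}

When a narrow resonance interferes with a slowly varying background, the result is a peak with a dip on one side of it. This is the line shape explained by Fano \cite{Fano}, and its form depends as much on the background as on the resonance. Away from its resonances, a screen of high-contrast resonators reflects almost all low-frequency energy, so its background transmission is small. The dip can only be located by an approximation whose error is smaller still.

Ammari, Davies, Hiltunen, Lee and Yu \cite{ADHLY} studied a metascreen with two resonators per period, exchanged by $x\mapsto-x$. It has a broad resonance $\omega_1$ of order $\delta$ and a sharp resonance $\omega_2$ of order $\delta^{1/2}$, where $\delta$ is the material contrast. Their main result \cite[Theorem 7.2]{ADHLY} assumes that a dipole moment $c_3$ of the dimer is nonzero. It states that, for real $0\le\omega=O(\delta^{1/2})$, the scattering matrix is
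\begin{equation}\label{eq:old}
S=\frac{\omega_1}{\omega_1-\omega}\begin{pmatrix}1&1\\1&1\end{pmatrix}
+\frac{2\iu\omega\Im\omega_2}{\omega_2^2-\omega^2}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}-I+O(\delta^{1/2}).
\end{equation}
Away from the two peaks, the transmission coefficient is itself of order $\delta^{1/2}$. Hence \eqref{eq:old} does not decide whether there is a dip, or on which side of the peak it lies. We will see that the remainder really has this order, because it contains the wave that leaks between the resonators.

Several later works treat $N$ resonators per period. The periodic capacitance matrix is studied in \cite{ADH}. Ammari, Gao and Vrabac \cite{AGV} approximate the low-frequency reflection coefficient of a screen above a sound-soft plane, assuming simple capacitance eigenvalues. Ammari and Gao \cite{AG} expand the resonances near simple eigenvalues and construct symmetry-protected bound states at normal incidence. Resonances beyond the subwavelength regime are computed in \cite{ALLSU}. Fano anomalies have also been established for slit gratings \cite{LSZ} and dielectric metasurfaces \cite{ALLZ}. Exact total reflection or transmission under small perturbations of an embedded eigenvalue was proved by Shipman and Tu \cite{ST} for symmetric slabs, and exact zero transmission by Chesnel and Nazarov \cite{CN} for non-symmetric waveguides.

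In this work, we consider $N$ Lipschitz resonators with arbitrary shapes and wave speeds. We first reduce the low-frequency problem exactly to a capacitance matrix problem (Proposition~\ref{prop:red}) and describe its resonances (Theorem~\ref{thm:res}). We then prove our main result, an exact factorization of $S$ on the whole first radiation continuum (Theorem~\ref{thm:main}). It gives approximations with uniform error $O(\delta^{n})$ for every $n$, whatever the multiplicities and widths of the resonances, and it contains \eqref{eq:old} (Corollary~\ref{cor:old}). Next, we show that the bound state in the continuum found in \cite{ADHLY} persists at every angle from the normal, for a suitable azimuth (Theorem~\ref{thm:bic}). Finally, we compute the transmission and reflection coefficients with relative error $O(\delta)$ (Theorem~\ref{thm:rel}). This yields Fano's formula (Corollary~\ref{cor:fano}) and a classification of the line shapes of dimers (Theorem~\ref{thm:dimer} and Proposition~\ref{prop:balls}).

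Some of the ideas are borrowed. The reduction is a form of the $R$-matrix method \cite{WE}, and the splitting into constants and mean-zero functions is also used in \cite{AG}. The factorization combines a classical Wiener--Hopf argument \cite{CG} with Potapov's products \cite{Pot}. Pole--zero descriptions of grating anomalies, and the symmetries that make the zeros real, are familiar in optics \cite{PMM}. So is the description of scattering zeros as eigenvalues of modified effective Hamiltonians \cite{GS,KG,SHS}.

\section{Metascreens}

We choose units in which the period and the exterior wave speed equal $1$. We write $x=(x',x_3)$ and $Y=(-\frac12,\frac12)^2\times\R$. The word ``periodic'' always refers to $x'$. The resonators $D_1,\dots,D_N$ are bounded connected Lipschitz domains with disjoint closures contained in $Y$, and $D$ is their union. The interior wave speed $v_b$ equals a constant $v_j>0$ on $D_j$. The direction of incidence is a unit vector $(\alpha_0,w_3)$ with $w_3>0$, and we put $\alpha=\omega\alpha_0$ and $k_3=\omega w_3$. The field $u$ satisfies
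\begin{equation}\label{eq:pde}
\begin{cases}
\Delta u+\omega^2u=0&\text{in }Y\setminus\overline D,\\
\Delta u+\omega^2v_b^{-2}u=0&\text{in }D,\\
u|_+=u|_-,\quad \delta\,\p_\nu u|_+=\p_\nu u|_-&\text{on }\p D,\\
e^{-\iu\alpha\cdot x'}u\text{ is periodic},
\end{cases}
\end{equation}
where $\nu$ points out of $D$ and $|_+$, $|_-$ denote the exterior and interior traces.

For $\n\in2\pi\mathbb Z^2\setminus\{0\}$, let $\kappa_\n=(|\n|^2+2\omega\alpha_0\cdot\n-w_3^2\omega^2)^{1/2}$. Let $\omega_R$ be the smallest positive frequency at which some $\kappa_\n$ vanishes. The \emph{first radiation continuum} is the interval $0<\omega<\omega_R$. In the strip $|\Re\omega|<\omega_R$ all the radicands have positive real part, so the $\kappa_\n$ are holomorphic there and $\Re\kappa_\n>0$. Fix $h$ with $\overline D\subset Y_h:=Y\cap\{|x_3|<h\}$. For $\pm x_3\ge h$ we require
\[
u=e^{\iu\alpha\cdot x'}\Big(A^{\rm in}_\pm e^{-\iu k_3|x_3|}+A^{\rm out}_\pm e^{\iu k_3|x_3|}+\sum_{\n\ne0}c^\pm_\n e^{\iu\n\cdot x'-\kappa_\n|x_3|}\Big).
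\]
The scattering matrix is defined by $A^{\rm out}=SA^{\rm in}$, with rows and columns indexed by $(+,-)$. For incidence from below, the transmission and reflection coefficients are $t=S_{+-}$ and $r=S_{--}$. We write $S_\infty$, $t_\infty$, $r_\infty$ for the same quantities for the \emph{sound-soft screen}, where $u=0$ on $\p D$. A \emph{resonance} is a value of $\omega$ for which there is a nonzero solution with $A^{\rm in}=0$. For a holomorphic matrix or operator function $X$, we write $X^\#$ for the holomorphic function that equals $X^*$ when all arguments are real.

\subsection{Variational formulation}\label{sec:var}

Choose a real $\chi\in C_c^\infty(Y_h)$ equal to $1$ near $\overline D$, and set $\varphi=(1-\chi)\,\alpha_0\cdot x'$. Then $p=e^{-\iu\omega\varphi}u$ lies in the space $H$ of periodic functions in $H^1(Y_h)$, and $p=u$ in $D$. Let $\hat p_\pm(\n)$ be the Fourier coefficients of $p$ on $x_3=\pm h$, and let $\tau p=(\hat p_+(0),\hat p_-(0))^\T$. Define
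\begin{align*}
a_\omega(p,p')&=\int_{Y_h\setminus\overline D}\Big((\nabla p+\iu\omega p\nabla\varphi)\cdot(\nabla\overline{p'}-\iu\omega\overline{p'}\nabla\varphi)-\omega^2p\overline{p'}\Big)+\sum_{\pm,\,\n\neq0}\kappa_\n\,\hat p_\pm(\n)\overline{\hat p'_\pm(\n)},\\
d_\omega(p,p')&=\int_D\Big(\nabla p\cdot\nabla\overline{p'}-\omega^2v_b^{-2}p\overline{p'}\Big).
\end{align*}
Let $\A$ be the operator of the form $a_\omega+\delta^{-1}d_\omega$ on $H$, so that $\A=\A^\#$. By Green's formula, \eqref{eq:pde} is equivalent to
\begin{equation}\label{eq:weak}
\A p=\tau^*b,\qquad \tau p=e^{\iu k_3h}A^{\rm out}+e^{-\iu k_3h}A^{\rm in},\qquad b=\iu k_3\big(e^{\iu k_3h}A^{\rm out}-e^{-\iu k_3h}A^{\rm in}\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:SL}
S=-e^{-2\iu k_3h}\big(I+2\iu k_3\,\tau\cL^{-1}\tau^*\big),\qquad \cL:=\A-\iu k_3\tau^*\tau .
\end{equation}
The resonances are the characteristic values of $\cL$, and we count them with their multiplicities as such. For real $\omega$, the identity $\Im\langle\A p,p\rangle=0$ shows that $S$ is unitary. Thus $S^\#S=I$, and $S$ has no real poles. At real resonances we define $S$ by continuity.

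We now remove the singularity at $\delta=0$. Let $H_D=\{p\in H:p|_D=0\}$, and let $\cE:H^1(D)\to H$ be a bounded real extension operator whose values vanish near $\p Y_h$. Substitute
\[
p=f_1+\epsilon\,\cE f_2,\qquad (f_1,f_2)\in H_D\oplus H^1(D),\qquad \epsilon=\delta^{1/2}.
\]
Then $\tau p=\tau f_1$, and the form of $\A$ becomes
\begin{equation}\label{eq:scaled}
a_\omega(f_1,f_1')+d_\omega(f_2,f_2')+\epsilon\big(a_\omega(\cE f_2,f_1')+a_\omega(f_1,\cE f_2')\big)+\epsilon^2a_\omega(\cE f_2,\cE f_2').
\end{equation}
Let $\cL_\epsilon$ be the corresponding version of $\cL$, which is holomorphic in $(\omega,\epsilon)$. Changing the sign of $\epsilon$ amounts to changing the sign of $f_2$. Hence \emph{$S$ is holomorphic in $(\omega,\delta)$ near $(\omega,0)$ whenever $\cL_0(\omega)$ is invertible}, and it equals $S_\infty$ at $\delta=0$.

The operator $\cL_0$ is the direct sum of the sound-soft problem and the Neumann problem in $D$. Both $\cL$ and $\cL_0$ are coercive up to compact terms. Moreover, $\cL_0$ is invertible for small real $\omega\neq0$, by Poincar\'e's inequality on $H_D$ and the discreteness of the Neumann spectrum.

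We may therefore use the following facts about holomorphic Fredholm families that are invertible at some point \cite{GSi}. The inverse is meromorphic, and the order of a pole is at most the multiplicity of the characteristic value. The total multiplicity inside a contour on which the family is invertible is stable under small perturbations. If $\cL'-\cL$ has finite rank, the order of $\det(\cL^{-1}\cL')$ at a point is the multiplicity for $\cL'$ minus the multiplicity for $\cL$.

Since $\alpha$ is complex when $\omega$ is, the next statement needs a proof.

\begin{lemma}\label{lem:causal}
Fix the direction of incidence and a bounded subset of the strip $|\Re\omega|<\omega_R$. For small $\delta>0$, this set contains no resonance with $\Im\omega>0$.
\end{lemma}

\begin{proof}
Let $u$ be a resonant mode with $\eta=\Im\omega>0$, and put $\phi=\alpha_0\cdot x'$. The function $\tilde p=e^{-\iu\omega\phi}u$ is periodic and decays exponentially as $|x_3|\to\infty$. Multiply the exterior equation by $e^{-\iu\omega\phi}\overline{\tilde p}=e^{2\eta\phi}\overline u$ and the interior equation by $\overline u$, and integrate by parts. This gives
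\[
\int_{Y\setminus\overline D}\Big(|\nabla\tilde p|^2+2\omega\,\alpha_0\cdot\Im(\overline{\tilde p}\nabla\tilde p)-\omega^2w_3^2|\tilde p|^2\Big)+\frac1\delta d_\omega(u,u)=-\int_{\p D}\p_\nu u|_+\,(e^{2\eta\phi}-1)\overline u .
\]
Multiply by $\overline\omega$ and take imaginary parts. The left-hand side becomes $-\eta(X^2+\delta^{-1}Z^2)$, where
\[
X^2=\int_{Y\setminus\overline D}\big(|\nabla\tilde p|^2+w_3^2|\omega|^2|\tilde p|^2\big),\qquad Z^2=\int_D\big(|\nabla u|^2+|\omega|^2v_b^{-2}|u|^2\big).
\]
The exterior equation gives $\|\p_\nu u|_+\|_{H^{-1/2}(\p D)}\lesssim X$. Also $|\omega|\,\|(e^{2\eta\phi}-1)u\|_{H^1(D)}\lesssim\eta Z$. Hence $X^2+\delta^{-1}Z^2\le cXZ$ with $c$ independent of $\delta$. If $\delta<4/c^2$, this forces $u=0$.
\end{proof}

\section{Capacitance matrix formulation}\label{sec:cap}

Let $V_j$ be the bounded periodic function that is harmonic outside the resonators, equal to $1$ on $D_j$ and equal to $0$ on $D\setminus D_j$. Let $U$ be the periodic function that is harmonic outside the resonators and zero on $D$, such that $U$ is bounded as $x_3\to+\infty$ and $U+x_3$ is bounded as $x_3\to-\infty$. We define
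\[
C^0_{ij}=\int_Y\nabla V_i\cdot\nabla V_j,\qquad (m_\pm)_j=\lim_{x_3\to\pm\infty}V_j,\qquad \ell=\lim_{x_3\to+\infty}U,\qquad W=\diag\big(|D_j|/v_j^2\big).
\]
The matrix $C^0$ is the periodic capacitance matrix of \cite{ADHLY,ADH}. The length $\ell$ measures the leakage through the sound-soft screen, and it does not appear in \eqref{eq:old}. Let $M^0$ be the $2\times N$ matrix with rows $m_+^\T$ and $m_-^\T$, and let $\one=(1,\dots,1)^\T$.

\begin{lemma}\label{lem:static}
The matrix $C^0$ is positive semi-definite, with kernel spanned by $\one$. The vectors $m_\pm$ have non-negative entries with sum $1$, and $\ell>0$.
\end{lemma}

\begin{proof}
The quantity $q^\T C^0q$ vanishes only if $\sum q_jV_j$ is constant. By the maximum principle, $V_j\ge0$ and $\sum V_j=1$. The negative part of $U$ vanishes for $x_3\ll0$, and $\nabla U$ decays exponentially as $x_3\to+\infty$. Testing $\Delta U=0$ with this negative part therefore shows that $U\ge0$. One component of the exterior domain contains the lateral boundary of $Y$, and hence both ends of the cell. There $U>0$, by the strong maximum principle. Finally, $\ell$ is the mean of $U$ over $x_3=h$.
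\end{proof}

We denote by $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ the eigenvalues of $C^0\psi_j=\lambda_jW\psi_j$, with real eigenvectors satisfying $\psi_i^\T W\psi_j=\delta_{ij}$. Except in Section~\ref{sec:scat}, all constants from now on are independent of the direction of incidence, up to grazing. The number $\omega_0$ below is independent of $\delta$ and will be decreased when necessary.

\begin{prop}\label{prop:red}
There are $\omega_0,\delta_0>0$ and matrices $C,M,E$, of sizes $N\times N$, $2\times N$ and $2\times2$, with the following properties. They are holomorphic for $|\omega|\le2\omega_0$, $|\delta|\le\delta_0$, and they are bounded and continuous for $|\alpha_0|\le1$.
\begin{itemize}
\item[(i)] For $\delta>0$,
\begin{equation}\label{eq:cayley}
S=-e^{-2\iu k_3h}(I+\iu k_3R)(I-\iu k_3R)^{-1},\qquad R=E+\delta MF^{-1}M^\#,\qquad F=\delta C-\omega^2W.
\end{equation}
Replacing $R$ by $E(\omega,0)$ gives $S_\infty$.
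\item[(ii)] $C=C^\#$ and $E=E^\#$. At $\omega=\delta=0$ we have $C=C^0$, $M=M^0$ and $E_{+-}=\ell$.
\item[(iii)] $C(0,\delta)\one=0$ and $M(0,\delta)\one=(1,1)^\T$.
\item[(iv)] For real $\omega$ and $\delta$, each of the substitutions $\omega\mapsto-\omega$ and $\alpha_0\mapsto-\alpha_0$ replaces $C,M,E$ by their entrywise complex conjugates.
\end{itemize}
\end{prop}

\begin{proof}
Write $p=\sum q_jV_j+f_1+\epsilon\cE f_2$, where $f_1\in H_D$ and $f_2$ has mean zero on each $D_j$. Thus $q_j$ is the mean of $p$ on $D_j$. Let $\cT$ be the operator of the form \eqref{eq:scaled} on the space of such pairs $f=(f_1,f_2)$. By Poincar\'e's inequality, $\cT$ is coercive at $\omega=\epsilon=0$, so it has a holomorphic inverse nearby. Define
\[
\langle\cQ q,f'\rangle=\sum_jq_j\big(a_\omega(V_j,f_1')+\epsilon\,a_\omega(V_j,\cE f_2')\big),\qquad C'_{ij}=a_\omega(V_j,V_i).
\]
The form $d_\omega$ does not couple $q$ and $f_2$, and $\tau\sum q_jV_j=M^0q$. The equation $\A p=\tau^*b$ therefore reads
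\[
\cT f+\cQ q=\tau^*b,\qquad \cQ^\#f+(C'-\delta^{-1}\omega^2W)q=(M^0)^\T b .
\]
Eliminating $f$, we obtain
\begin{equation}\label{eq:reduced}
Fq=\delta M^\#b,\qquad \tau p=Mq+Eb,
\end{equation}
where
\[
C=C'-\cQ^\#\cT^{-1}\cQ,\qquad M=M^0-\tau\cT^{-1}\cQ,\qquad E=\tau\cT^{-1}\tau^*.
\]
These matrices are even in $\epsilon$, hence holomorphic in $\delta$. By \eqref{eq:reduced} we have $\tau p=Rb$, and \eqref{eq:weak} gives \eqref{eq:cayley}. For $\epsilon=0$ and $q=0$, the first block of $\cT f=\tau^*b$ is the sound-soft problem. This proves (i).

At $\omega=\epsilon=0$ we have $C'=C^0$, and $\cQ=0$ because the $V_j$ are harmonic. Moreover, $\cT^{-1}\tau^*(0,1)^\T=(U,0)$. This proves (ii). Statement (iii) follows from $\sum V_j=1$ and $a_0(1,\cdot)=0$. Statement (iv) holds because the forms depend only on $(\alpha,\omega^2)$, and conjugation changes the sign of $\alpha$.
\end{proof}

Let $\cP x=-x$, $\cP_{12}x=(-x',x_3)$ and $\cP_3x=(x',-x_3)$. We call the screen symmetric under one of these maps if the map permutes the resonators and preserves $v_b$.

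\begin{lemma}\label{lem:sym}
Let $\omega$ be real and $\delta>0$.
\begin{itemize}
\item[(a)] If $\alpha_0=0$, or if the screen is $\cP_{12}$- or $\cP_3$-symmetric, then $R_{+-}$ is real.
\item[(b)] If the screen is $\cP$- or $\cP_3$-symmetric, then $R_{++}=R_{--}$.
\item[(c)] If the screen is $\cP_{12}$-symmetric, with permutation matrix $\Pi$, then $\overline F=\Pi F\Pi$ and $\overline M=M\Pi$. If $\cP_3D_j=D_j$ for all $j$, then the two rows of $M$ are equal.
\end{itemize}
\end{lemma}

\begin{proof}
Add a constant source in each $D_j$ to \eqref{eq:pde}, and prescribe $b$ and the means $q_j$. By the previous proof this problem has a unique solution. The strengths of the sources are $\delta^{-1}Fq-M^\#b$, and $\tau p=Mq+Eb$. This description of $F,M,E$ involves neither $\chi$ nor $\cE$, so these matrices inherit the symmetries of the problem.

The maps $u\mapsto\overline{u\circ\cP_{12}}$, $u\mapsto\overline{u\circ\cP}$ and $u\mapsto u\circ\cP_3$ preserve $\alpha$, and so does $u\mapsto\overline u$ if $\alpha_0=0$. Let $\Sigma$ be the matrix exchanging $+$ and $-$. The four maps give $\overline R=R$, $\Sigma\overline R\Sigma=R$, $\Sigma R\Sigma=R$ and $\overline R=R$, respectively. Since $R$ is Hermitian, (a) and (b) follow. The first and third maps give (c).
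\end{proof}

\section{Characterization of the subwavelength resonances}\label{sec:res}

The poles and zeros of $t$ and $r$ will all be zeros of determinants of the following kind.

\begin{lemma}\label{lem:det}
Let $X(\omega,\delta)$ be a bounded holomorphic $N\times N$ matrix function for $|\omega|\le2\omega_0$, $|\delta|\le\delta_0$. For small $\delta>0$ and $|\omega|\le\omega_0$,
\[
\det(\omega^2W-\delta X)=(1+O(\delta))\det W\prod_{k=1}^{2N}(\omega-z_k).
\]
The numbers $\delta^{-1/2}z_k$ converge to the roots $\xi$ of $\det(\xi^2W-X(0,0))$. At a simple root the error is $O(\delta^{1/2})$.
\end{lemma}

\begin{proof}
The function $\Phi=\det(\omega^2W-\delta X)/(\omega^{2N}\det W)$ is $1+O(\delta)$ near the circle $|\omega|=\omega_0$. By Rouch\'e's theorem, the determinant has $2N$ zeros $z_k$ inside. For $1\le n\le2N$,
\[
\sum_kz_k^n=\frac1{2\pi\iu}\oint\omega^n\frac{\Phi'}{\Phi}\,\mathrm d\omega=O(\delta).
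\]
Newton's identities give $\prod(\omega-z_k)=\omega^{2N}+O(\delta)$. This proves the formula on the circle, and the maximum principle extends it to the disc. For the last statements, put $\omega=\delta^{1/2}\xi$, divide by $\delta^N$ and apply Rouch\'e's theorem again.
\end{proof}

For $J=I$ and for $J=J_0:=\diag(1,-1)$, we set
\[
F_J=F-\iu k_3\delta M^\#(I-\iu k_3JE)^{-1}JM .
\]
Sylvester's determinant identity gives
\begin{equation}\label{eq:syl}
\det F\,\det(I-\iu k_3JR)=\det(I-\iu k_3JE)\,\det F_J .
\end{equation}
Putting $b=\iu k_3\tau p$ in \eqref{eq:reduced} shows that $\delta^{-1}F_I$ is the Schur complement in $\cL$ of an invertible block. The resonances in $|\omega|\le\omega_0$ are thus the zeros of $\det F_I$, with multiplicity. The leading terms below agree with those in \cite{ADHLY,AG}.

\begin{thm}\label{thm:res}
For small $\delta>0$, the resonances in $|\omega|\le\omega_0$ are $0$, $\omega_1$ and $\omega_j,-\overline{\omega_j}$ for $2\le j\le N$. Here $\omega_1$ is imaginary, and
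\[
\omega_1=-\frac{2\iu\delta w_3}{\tr W}(1+O(\delta)),\qquad \omega_j=\sqrt{\delta\lambda_j}+O(\delta).
\]
The zeros of $\det F_{J_0}$ are $0$, $0$ and $\rho_j,-\overline{\rho_j}$ for $2\le j\le N$, where $\rho_j=\sqrt{\delta\lambda_j}+O(\delta)$.
\end{thm}

\begin{proof}
Write $F_J=\delta X-\omega^2W$, so that $X(0,0)=C^0$, and apply Lemma~\ref{lem:det}. By Proposition~\ref{prop:red}(iv), the zeros are symmetric under $\omega\mapsto-\overline\omega$. At each zero, $\omega^2/\delta$ is an eigenvalue of an $O(\delta^{1/2})$ perturbation of the symmetric matrix $W^{-1/2}C^0W^{-1/2}$. This gives the formulas for $j\ge2$.

Two zeros remain in $|\omega|\le\frac12\sqrt{\delta\lambda_2}$ (or in $|\omega|\le\sqrt\delta$ if $N=1$). The function $\one^\T C\one$ is real for real $\omega$, hence even by Proposition~\ref{prop:red}(iv), and it vanishes at $\omega=0$. Using Proposition~\ref{prop:red}(iii), we find
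\[
\one^\T X\one=-\iu k_3\tr J+O(\omega^2),\qquad X\one=O(\omega),\qquad \one^\T X=O(\omega).
\]
In the basis $\one,\psi_2,\dots,\psi_N$, the block of $F_J$ belonging to $\psi_2,\dots,\psi_N$ has inverse $O(\delta^{-1})$, and the off-diagonal blocks are $O(\delta\omega)$. The Schur complement is therefore
\[
-\omega\big(\iu\delta w_3\tr J+\omega(\tr W+O(\delta))\big).
\]
Since $\tr I=2$ and $\tr J_0=0$, this gives the remaining zeros.
\end{proof}

Near a simple eigenvalue we can separate the resonance from its background, however weakly it radiates.

\begin{prop}\label{prop:local}
Let $j\ge2$, let $\lambda_j$ be simple, and put $y_k=M^0\psi_k$. For some $c>0$ and all small $\delta>0$, in the disc $|\omega-\sqrt{\delta\lambda_j}|\le c\sqrt\delta$ we have
\begin{equation}\label{eq:local}
k_3R(\omega)=K(\omega)+\frac{gg^*}{\Omega-\omega}.
\end{equation}
Here $\Omega=\sqrt{\delta\lambda_j}+O(\delta)$ is real, $g=\sqrt{\delta w_3/2}\,\big(y_j+O(\delta^{1/2})\big)\in\mathbb C^2$, and $K$ is holomorphic with
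\begin{equation}\label{eq:K}
K(\omega)=k_3\Big(E(0,0)+\sum_{k\ne j}\frac{y_ky_k^\T}{\lambda_k-\omega^2/\delta}\Big)-\frac{\delta w_3}{2}\,\frac{y_jy_j^\T}{\sqrt{\delta\lambda_j}+\omega}+O(w_3\delta).
\end{equation}
With $\gamma=|g|^2$, we have $\omega_j=\Omega-\iu\gamma(1+O(\delta^{1/2}))$. In particular, $\omega_j$ is real if and only if $g=0$, and then its mode decays exponentially as $|x_3|\to\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:det}, $\det F$ has a single, simple zero $\Omega$ in the disc. It is real because $F=F^\#$. Let $F(\Omega)\psi=0$ with $\psi_j^\T W\psi=1$. Then $\psi=\psi_j+O(\delta^{1/2})$, and $\varkappa:=-\psi^*F'(\Omega)\psi=2\Omega+O(\delta)$ is positive. The principal part of $F^{-1}$ is $\psi\psi^*/(\varkappa(\Omega-\omega))$. This gives \eqref{eq:local}, with
\begin{equation}\label{eq:g}
g=(\delta\Omega w_3/\varkappa)^{1/2}M(\Omega,\delta)\psi .
\end{equation}
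On the boundary of the disc,
\begin{equation}\label{eq:R0}
R=E(0,0)+\sum_{k=1}^N\frac{y_ky_k^\T}{\lambda_k-\omega^2/\delta}+O(\delta^{1/2}).
\end{equation}
Subtracting the pole gives \eqref{eq:K} on the boundary, and hence in the disc. In particular, $K=O(\delta^{1/2})$. Therefore
\begin{equation}\label{eq:den}
(\Omega-\omega)\det(I-\iu k_3R)=\det(I-\iu K)\big(\Omega-\omega-\iu g^*(I-\iu K)^{-1}g\big),
\end{equation}
where $g^*(I-\iu K)^{-1}g=\gamma(1+O(\delta^{1/2}))$. By \eqref{eq:syl}, this function vanishes at $\omega_j$. Finally, if $g=0$, then $q=\psi$ and $b=0$ solve \eqref{eq:reduced} with $\tau p=0$, so $A^{\rm in}=A^{\rm out}=0$.
\end{proof}

\section{Metascreen scattering}\label{sec:scat}

We now leave the subwavelength regime and fix the direction of incidence. The scattering matrix has no expansion in $\delta$ that is uniform on the real axis, but it has one on a contour that surrounds the resonances. The next lemma transfers information from the contour to the axis. Its first step is the factorization of an element close to the identity in a decomposing algebra \cite{CG}.

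\begin{lemma}\label{lem:WH}
Let $\cU'\Subset\cU$ be open rectangles symmetric about the real axis. Let $\Theta(\omega,\delta)$ be a bounded holomorphic matrix function on $(\cU\setminus\overline{\cU'})\times\{|\delta|<\delta_0\}$, with $\Theta(\cdot,0)=I$. Suppose that, for $\delta>0$, $\Theta(\cdot,\delta)$ extends meromorphically to $\cU$ and satisfies $\Theta^\#\Theta=I$. Then, after decreasing $\delta_0$, we have $\Theta=\Theta_+B$, where:
\begin{itemize}
\item[(i)] $\Theta_+=I+O(\delta)$ is holomorphic on $\cU\times\{|\delta|<\delta_0\}$;
\item[(ii)] for $\delta>0$, $B$ is rational in $\omega$ and unitary on $\R$, with $B(\infty)=I$ and $B=I+O(\delta)$ outside $\overline{\cU'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak B$ be the Banach algebra of bounded holomorphic matrix functions on $\cU\setminus\overline{\cU'}$. By Cauchy's formula, $\mathfrak B=\mathfrak B_+\oplus\mathfrak B_-$ with bounded projections. Here the elements of $\mathfrak B_+$ extend to $\cU$, and those of $\mathfrak B_-$ extend to the complement of $\overline{\cU'}$ and vanish at infinity. The holomorphic map $(X_+,X_-)\mapsto(I+X_+)(I+X_-)$ has an invertible derivative at $0$. The inverse function theorem gives $\Theta=\Theta_+B$, with $\Theta_+-I\in\mathfrak B_+$ and $B-I\in\mathfrak B_-$ depending holomorphically on $\delta$ and vanishing at $\delta=0$.

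For $\delta>0$, the identity $B=\Theta_+^{-1}\Theta$ continues $B$ meromorphically to the Riemann sphere, so $B$ is rational. From $\Theta^\#\Theta=I$ we obtain $\Theta_+^\#\Theta_+=(BB^\#)^{-1}$. The left-hand side is holomorphic in $\cU$. The right-hand side is holomorphic outside $\overline{\cU'}$ and equals $I$ at infinity. By Liouville's theorem, both sides equal $I$.
\end{proof}

We can now prove the main theorem. Its two parts together cover the whole first radiation continuum.

\begin{thm}\label{thm:main}
Consider any metascreen and any direction of incidence.
\begin{itemize}
\item[(i)] Let $0<\omega_*<\omega_R$. There are a complex neighbourhood $\cU$ of $[-\omega_*,\omega_*]$, a number $\delta_0>0$ and holomorphic matrices $S_n$ on $\cU$, independent of $\delta$ and with $\sup_\cU\|S_n\|\lesssim\delta_0^{-n}$, such that for $0<\delta<\delta_0$ and $\omega\in\cU$,
\begin{equation}\label{eq:main}
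S(\omega)=\Big(S_\infty(\omega)+\sum_{n=1}^\infty\delta^nS_n(\omega)\Big)\prod_k\Big(I+\frac{2\iu\Im z_k}{\omega-z_k}P_k\Big).
\end{equation}
The $z_k$ are the non-real resonances in $\cU$, repeated according to multiplicity, and the $P_k$ are rank-one orthogonal projections independent of $\omega$. The number of factors is bounded independently of $\delta$, and $\sum_k|\Im z_k|=O(\delta)$.
\item[(ii)] Near the threshold $\omega_R$, put $s=\sqrt{\omega_R-\omega}$. Then \eqref{eq:main} holds in a fixed neighbourhood of $s=0$, with $S_\infty$ and the $S_n$ holomorphic in $s$, and with the product replaced by a rational function of $s$. This function is unitary for real $s$, equals $I$ at infinity, has the same poles as $S$ in that neighbourhood and no others, and has degree bounded independently of $\delta$.
\end{itemize}
In both cases, truncating the series after the term of order $\delta^n$ gives an error $O(\delta^{n+1})$, uniformly for real frequencies.
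\end{thm}

\begin{proof}[Proof of (i)]
The characteristic values of $\cL_0$ are discrete. We may therefore choose thin rectangles $\cU'\Subset\cU$ containing $[-\omega_*,\omega_*]$ such that all characteristic values in $\overline\cU$ are real and lie in $\cU'$. Since $S_\infty$ is unitary on the real axis, both $S_\infty$ and $S_\infty^{-1}=S_\infty^\#$ are holomorphic near $\overline\cU$. By Section~\ref{sec:var}, Lemma~\ref{lem:WH} applies to $\Theta=S_\infty^{-1}S$. It gives $S=S_\infty\Theta_+B$, and the series in \eqref{eq:main} is the Taylor series of $S_\infty\Theta_+$. The number of resonances in $\cU$ equals the number of characteristic values of $\cL_0$ in $\cU$.

It remains to factor $B$. By Lemma~\ref{lem:causal}, it has no poles in the closed upper half-plane. From \eqref{eq:SL} and $\cL^\#=\cL+2\iu k_3\tau^*\tau$, we have
\[
\det S=e^{-4\iu k_3h}\det(\cL^{-1}\cL^\#).
\]
Hence the zeros of $\det B$ in the upper half-plane are exactly the points $\overline{z_k}$, with multiplicity. We now follow Potapov \cite{Pot}. Choose one such zero $\overline z$ and a unit vector $v\in\ker B(\overline z)$, and set
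\[
B_z(\omega)=I+\frac{2\iu\Im z}{\omega-z}vv^*=(I-vv^*)+\frac{\omega-\overline z}{\omega-z}vv^* .
\]
Then $BB_z^{-1}$ is again rational, unitary on $\R$ and holomorphic in the closed upper half-plane, and its determinant has one zero fewer there. After finitely many steps we reach a function $\tilde B$ that is also invertible there. Since $\tilde B=(\tilde B^{-1})^\#$, it has no poles at all, so $\tilde B=I$. This proves \eqref{eq:main}.

At infinity, $\det B=1+2\iu\omega^{-1}\sum\Im z_k+O(\omega^{-2})$. Since $B=I+O(\delta)$ outside $\overline{\cU'}$, Cauchy's estimate gives $\sum\Im z_k=O(\delta)$, and all terms of this sum are negative. The truncation estimate holds because $B$ is unitary on $\R$.
\end{proof}

\begin{proof}[Proof of (ii)]
Finitely many $\kappa_\n$ vanish at $\omega_R$. For each of them, $\kappa_\n^2=w_3^2(\omega_R-\omega)(\omega+c_\n)$ with $c_\n>0$. Thus $\kappa_\n$ is holomorphic in $s$ near $0$, and real for real $s$. The family $\cL_\epsilon$ is therefore holomorphic in $(s,\epsilon)$ and Fredholm, and $S$ is unitary for real $s$. Since $\cL_0$ is invertible for some arbitrarily small $s>0$, it is invertible in a punctured neighbourhood of $s=0$. We apply Lemma~\ref{lem:WH} in the variable $s$, on small rectangles about $0$. The orders of the poles of $B$ add up to at most the multiplicity of $\cL_0$ at $s=0$, which bounds its degree.
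\end{proof}

\begin{remark}
The real characteristic values of $\cL_0$ come from the Neumann frequencies of the resonators, including $0$, and from the trapped modes of the sound-soft screen. Theorem~\ref{thm:main} covers the resonances produced by all of these, even when they coincide. The series does not depend on any distance to a resonance, and a bound state in the continuum contributes no factor.
\end{remark}

\begin{cor}\label{cor:old}
Suppose that all the $\lambda_j$ are simple. For real $0\le\omega=O(\delta^{1/2})$,
\[
S=-I-\sum_{j=1}^N\frac{2\iu\Im\omega_j}{\omega-\omega_j}P_j+O(\delta^{1/2}),
\]
where terms with real $\omega_j$ are omitted. If $M^0\psi_j\ne0$, then $P_j$ may be replaced by the orthogonal projection onto $M^0\psi_j$.
\end{cor}

\begin{proof}
Take $\cU\subset\{|\omega|<\omega_0\}$ in Theorem~\ref{thm:main}. The first factor in \eqref{eq:main} is $-I+O(\delta^{1/2})$. The non-real resonances have imaginary parts $O(\delta)$ and mutual distances $\gtrsim\delta^{1/2}$. At any given $\omega$, all but at most one of the other factors are therefore $I+O(\delta^{1/2})$, and those belonging to $-\overline{\omega_j}$, $j\ge2$, always are. This proves the formula.

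For the same reason, the residue of $S$ at $\omega_j$ is $-2\iu\Im\omega_j\,(P_j+O(\delta^{1/2}))$. By \eqref{eq:SL}, its range is spanned by $\tau p$, where $p$ is the resonant mode. By \eqref{eq:reduced}, $\tau p=(I-\iu k_3E)^{-1}Mq$ with $F_I(\omega_j)q=0$. After normalization, $q=\psi_j+O(\delta^{1/2})$, so $\tau p=M^0\psi_j+O(\delta^{1/2})$.
\end{proof}

For the dimer of \cite{ADHLY}, $M^0\psi_1$ is parallel to $(1,1)^\T$ and $M^0\psi_2$ is a nonzero multiple of $c_3(1,-1)^\T$; see Section~\ref{sec:dimer}. Since
\[
\frac{4\iu\omega\Im\omega_2}{\omega_2^2-\omega^2}=\frac{2\iu\Im\omega_2}{\omega_2-\omega}-\frac{2\iu\Im\omega_2}{\omega_2+\omega},
\]
and the last term is $O(\delta^{1/2})$, Corollary~\ref{cor:old} reduces to \eqref{eq:old} when $c_3\neq0$.

\section{Bound states in the continuum at oblique incidence}

By Proposition~\ref{prop:local}, a factor disappears from \eqref{eq:main} when $g=0$. In \cite{ADHLY,AG} this is forced by symmetry at $\alpha_0=0$. We show that the same resonance is real in a whole family of directions, although no vertical mirror plane is assumed. The observation that rotation combined with time reversal makes a radiation amplitude real is used in photonics \cite{Zhen}, and lines of bound states have been reported for a phononic slab with square symmetry \cite{Lines}.

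\begin{thm}\label{thm:bic}
Suppose that $\cP_3D_i=D_i$ for all $i$ and that the screen is $\cP_{12}$-symmetric. Let $\lambda_j$ be simple, with $\Pi\psi_j=-\psi_j$. There is $\delta_0>0$ such that, for every $0<\delta<\delta_0$ and every $0\le\sigma<1$, some direction with $|\alpha_0|=\sigma$ has real $\omega_j$. The corresponding mode is a bound state in the continuum.
\end{thm}

\begin{proof}
Let $\Omega$ and $\psi$ be as in the proof of Proposition~\ref{prop:local}. They depend continuously on $\alpha_0$. By Lemma~\ref{lem:sym}(c), $M(\Omega,\delta)\psi=y\,(1,1)^\T$ for a scalar $y=y(\alpha_0)$. By \eqref{eq:g}, it suffices to find a zero of $y$.

By the same lemma, $\Pi\overline\psi$ lies in the kernel of $F(\Omega)$. The normalization $\psi_j^\T W\psi=1$ then gives $\Pi\overline\psi=-\psi$. Hence $\overline{M\psi}=M\Pi\overline\psi=-M\psi$, so $y$ is imaginary. By Proposition~\ref{prop:red}(iv), reversing $\alpha_0$ preserves $\Omega$ and conjugates $\psi$ and $M$. Thus $y(-\alpha_0)=\overline{y(\alpha_0)}=-y(\alpha_0)$. The continuous odd real function $\Im y$ vanishes at the origin and somewhere on every circle about it.
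\end{proof}

The hypotheses hold, with $j=2$, for every dimer with $\cP D_1=D_2$, $\cP_3D_i=D_i$ and $v_1=v_2$. These are the geometric assumptions of \cite[Proposition 6.1]{ADHLY}, which is the case $\sigma=0$.

\section{Fano-type transmission anomaly}

To locate the dips in the spectrum we need relative errors. The next theorem gives them for every metascreen.

\begin{thm}\label{thm:rel}
For small $\delta>0$, uniformly for $|\omega|\le\omega_0$ and for all directions of incidence,
\begin{align}
t(\omega)&=t_\infty(\omega)\,(1+O(\delta))\,\frac{\prod_{k=1}^{2N}(\omega-\zeta_k)}{\omega(\omega-\omega_1)\prod_{j=2}^N(\omega-\omega_j)(\omega+\overline{\omega_j})},\label{eq:t}\\
r(\omega)&=r_\infty(\omega)\,(1+O(\delta))\,\frac{\omega}{\omega-\omega_1}\prod_{j=2}^N\frac{(\omega-\rho_j)(\omega+\overline{\rho_j})}{(\omega-\omega_j)(\omega+\overline{\omega_j})}.\label{eq:r}
\end{align}
Here $t_\infty=-2\iu k_3\ell\,(1+O(\omega))$, $r_\infty=-1+O(\omega)$, and $\omega_j,\rho_j$ are as in Theorem~\ref{thm:res}. The numbers $\delta^{-1/2}\zeta_k$ converge to the roots $\xi$ of
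\begin{equation}\label{eq:zeros}
\det\big(C^0+\ell^{-1}m_-m_+^\T-\xi^2W\big)=0,
\end{equation}
with error $O(\delta^{1/2})$ at a simple root. Under the hypothesis of Lemma~\ref{lem:sym}(a), each simple real root gives an exactly real $\zeta_k$. Under the hypothesis of Lemma~\ref{lem:sym}(b), each simple $\lambda_j$ gives an exactly real $\rho_j$.
\end{thm}

\begin{proof}
Inverting the $2\times2$ matrix in \eqref{eq:cayley}, we find
\begin{equation}\label{eq:tr}
t=-e^{-2\iu k_3h}\frac{2\iu k_3R_{+-}}{\det(I-\iu k_3R)},\qquad r=-e^{-2\iu k_3h}\frac{\det(I-\iu k_3J_0R)}{\det(I-\iu k_3R)}.
\end{equation}
The same formulas with $R$ replaced by $E(\omega,0)$ give $t_\infty$ and $r_\infty$. By Lemma~\ref{lem:static} we may assume that $|E_{+-}|\ge\ell/2$. Let $M_\pm$ be the rows of $M$. Then
\[
\det F\cdot R_{+-}=E_{+-}\det\big(F+\delta E_{+-}^{-1}M_-^\#M_+\big).
\]
Multiply the numerators and denominators in \eqref{eq:tr} by $\det F$, and use this identity and \eqref{eq:syl}. The factors $E_{+-}$ and $\det(I-\iu k_3JE)$ are bounded away from zero, so setting $\delta=0$ in them causes a relative error $O(\delta)$. Each of the three remaining $N\times N$ determinants is covered by Lemma~\ref{lem:det}. Together with Theorem~\ref{thm:res}, this proves \eqref{eq:t}--\eqref{eq:zeros}.

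Under hypothesis (a), the function $\det F\cdot R_{+-}$ is real on the real axis. Under hypothesis (b), so is
\[
\det F\cdot\det(I-\iu k_3J_0R)=\det F\cdot\big(1+k_3^2\det R-\iu k_3(R_{++}-R_{--})\big).
\]
The zeros of such a function are symmetric under conjugation. A simple zero that is alone in a disc centred on the real axis is therefore real.
\end{proof}

\begin{cor}\label{cor:fano}
In the setting of Proposition~\ref{prop:local}, suppose that $g\ne0$ and put $\tilde\omega=(\omega-\Omega)/\gamma$. For real $\omega$ in the disc, and uniformly however small $\gamma$ is,
\[
|t(\omega)|^2=\big(1+O(\delta^{1/2})\big)\,\frac{4\,\big|\tilde\omega K_{+-}(\omega)-g_+\overline{g_-}/\gamma\big|^2}{1+\tilde\omega^2}.
\]
\end{cor}

\begin{proof}
Insert \eqref{eq:local} and \eqref{eq:den} into \eqref{eq:tr}. Since $|\Omega-\omega-\iu\gamma|\ge\gamma$, the right-hand side of \eqref{eq:den} is $(\Omega-\omega-\iu\gamma)(1+O(\delta^{1/2}))$.
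\end{proof}

Where $K_{+-}\neq0$, this is Fano's formula with asymmetry parameter $-g_+\overline{g_-}/(\gamma K_{+-})$. The background $K_{+-}$ is given by \eqref{eq:K}.

\subsection{The line shape of a dimer}\label{sec:dimer}

We return to the setting of \cite{ADHLY}, where $N=2$, $\cP D_1=D_2$ and $v_1=v_2$. Then $W=W_1I$ is scalar, $\lambda_2=2C^0_{11}/W_1$, and $\psi_1,\psi_2=(2W_1)^{-1/2}(1,\pm1)^\T$. Define
\[
\mu=\lim_{x_3\to+\infty}(V_1-V_2)\in[-1,1],\qquad \beta=2\sqrt{\ell\,C_{11}^0}>0 .
\]
By symmetry, $m_\pm=\frac12(1\pm\mu,1\mp\mu)^\T$. The function $V_1-\frac12$ is the periodic single layer potential of the density whose vertical moment is $c_3$ in \cite{ADHLY}, so $\mu=-c_3$. With $y=\xi^2/\lambda_2$, equation \eqref{eq:zeros} becomes
\begin{equation}\label{eq:quad}
\beta^2y^2-(\beta^2+1-\mu^2)y+1=0 .
\end{equation}

\begin{thm}\label{thm:dimer}
Assume that $\mu\ne0$ and that $\delta>0$ is small. For every direction of incidence, $|t|=1$ at exactly one frequency in $(0,\omega_0]$, namely $\rho_2=\sqrt{\delta\lambda_2}+O(\delta)$. Moreover, the following hold.
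\begin{itemize}
\item[(i)] If $|\beta-1|>|\mu|$ and $\alpha_0=0$, then $t=0$ at exactly two frequencies in $(0,\omega_0]$, namely
\[
\zeta_\pm=\frac{\sqrt{\delta\lambda_2}}{2\beta}\Big(\sqrt{(\beta+1)^2-\mu^2}\pm\sqrt{(\beta-1)^2-\mu^2}\Big)+O(\delta).
\]
Both lie above $\rho_2$ if $\beta<1$, and both lie below $\rho_2$ if $\beta>1$. In any other direction, $t=O(\delta)$ at these frequencies.
\item[(ii)] If $|\beta-1|<|\mu|$, then $|t(\omega)|\ge c\,w_3(\omega+\delta^{1/2})$ on $(0,\omega_0]$ for every direction, with a constant $c>0$. In particular, total reflection does not occur.
\end{itemize}
\end{thm}

\begin{proof}
Since $M^0\psi_2\neq0$, Proposition~\ref{prop:local} shows that $\omega_2$ is not real. By Theorem~\ref{thm:rel}, $\rho_2$ is real. It is therefore the only zero of \eqref{eq:r} in $(0,\omega_0]$, and the first claim follows from unitarity.

The discriminant of \eqref{eq:quad} is $((\beta+1)^2-\mu^2)((\beta-1)^2-\mu^2)$, and its first factor is positive. In case (i) there are two distinct positive roots $y_\pm$, and $\sqrt{\delta\lambda_2y_\pm}$ are the leading terms stated for $\zeta_\pm$. The polynomial equals $\mu^2>0$ at $y=1$, so the roots lie on the same side of $1$. Their product is $\beta^{-2}$, which determines the side. When $\alpha_0=0$, the zeros $\zeta_\pm$ are real by Theorem~\ref{thm:rel}. In other directions they move by $O(\delta)$, and \eqref{eq:t} gives $t=O(\delta)$.

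In case (ii) the four roots $\xi$ are non-real, so $|\omega-\zeta_k|\gtrsim\omega+\delta^{1/2}$ for $\omega>0$. The lower bound now follows from \eqref{eq:t}.
\end{proof}

\begin{remark}
Let $\omega=\sqrt{\delta\lambda_2y}$ with fixed $y>0$, $y\ne1$. The expansion \eqref{eq:R0} is valid at this frequency, and \eqref{eq:tr} gives
\[
t=-\frac{\iu k_3}{2C_{11}^0}\Big(\beta^2-\frac1y+\frac{\mu^2}{y-1}\Big)+O(\delta).
\]
The last two terms in the bracket reproduce the off-diagonal entry of \eqref{eq:old}. The remainder in that entry is thus $-2\iu k_3\ell+O(\delta)$, so the order $\delta^{1/2}$ in \eqref{eq:old} cannot be improved. Dropping the remainder amounts to setting $\beta=0$, which predicts a zero above the peak, as in \cite[Remark 7.4]{ADHLY}. For small $\delta$, this prediction fails whenever $\beta>1-|\mu|$ and $\beta\neq1+|\mu|$.
\end{remark}

\begin{remark}
The case $\mu=0$ is excluded from \eqref{eq:old} but is covered by Theorem~\ref{thm:rel}. Suppose that $\cP_3D_i=D_i$, that $\beta\ne1$, and that the direction is such that $g\ne0$. Then $g_+=g_-$, and the simple root $y=1$ of \eqref{eq:quad} gives a real zero $\zeta$ of $t$. By \eqref{eq:local} and \eqref{eq:K},
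\[
\zeta-\Omega=\frac{\gamma}{2K_{+-}(\zeta)},\qquad K_{+-}(\zeta)=\Omega w_3\ell\,\big(1-\beta^{-2}+O(\delta^{1/2})\big).
\]
The zero now lies above the resonance when $\beta>1$. Thus tilting the incident wave and slightly tilting the dimer produce opposite asymmetries.
\end{remark}

\subsection{Spherical resonators}

Finally, we show that every case of Theorem~\ref{thm:dimer} occurs. We use the periodic Green's function
\[
G(x)=\frac{|x_3|}2-\sum_{\n\ne0}\frac{e^{\iu\n\cdot x'-|\n||x_3|}}{2|\n|},
\]
which is even and satisfies $G(x)=-(4\pi|x|)^{-1}+G_0+O(|x|^2)$ near $0$, for a constant $G_0$.

\begin{prop}\label{prop:balls}
Let $D_1$ and $D_2$ be balls of radius $a$ centred at $d/2$ and $-d/2$, where $d\in\overline Y$ and $d_3\ne0$. As $a\to0$,
\[
\beta=1-4\pi a\,G(d)+O(a^2),\qquad \mu=2\pi a\,d_3+O(a^2).
\]
Fix a small $a$, and let $\delta$ be small and $\alpha_0=0$. The two frequencies of total reflection lie above the peak if $G(d)>|d_3|/2$, lie below it if $G(d)<-|d_3|/2$, and are absent if $|G(d)|<|d_3|/2$. Each of these conditions holds for some $d$.
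\end{prop}

\begin{proof}
Put $G_1(x)=G(x-d/2)$, $G_2(x)=G(x+d/2)$ and $n=(4\pi a)^{-1}-G_0$. On $\p D_1$ we have $G_1=-n+O(a^2)$ and $G_2=G(d)+O(a)$, and symmetrically on $\p D_2$. The bounded function $Z=(G_2-G_1)/(n+G(d))$ is harmonic outside the resonators, and it equals $V_1-V_2+O(a^2)$ on $\p D$. By the maximum principle, this holds throughout the exterior. Letting $x_3\to+\infty$ gives the formula for $\mu$.

If $f$ is bounded, periodic and harmonic outside the resonators, then $\int_{\p D_1}\p_\nu f=\int_{\p D}f\,\p_\nu V_1$. Since $\p_\nu V_1$ has one sign on each sphere, its $L^1$ norm is $2C_{11}^0$. Taking $f=Z-(V_1-V_2)$, we obtain
\[
2C_{11}^0\,(1+O(a^2))=(n+G(d))^{-1}.
\]
Next, the function
\[
-\frac{x_3}2+\frac12\big(G_1+G_2+n-G(d)\big)+\frac{d_3}4(V_1-V_2)
\]
is harmonic outside the resonators, is $O(a)$ on $\p D$, and differs from $U$ by a bounded function. It therefore equals $U+O(a)$, and so $2\ell=n-G(d)+O(a)$. Hence
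\[
\beta^2=\frac{n-G(d)}{n+G(d)}+O(a^2)=1-8\pi a\,G(d)+O(a^2).
\]
The three alternatives now follow from Theorem~\ref{thm:dimer}.

For fixed $d_3\ne0$, the function $G(\cdot,d_3)$ is non-constant and has mean $|d_3|/2$, so the first condition holds for some $d'$. Now let $d'=0$. As $d_3\to0$ we have $G(d)\to-\infty$, which gives the second condition. As $d_3\to\infty$, the difference $G(d)-|d_3|/2$ tends to $0$ from below, which gives the third.
\end{proof}

\section{Concluding remarks}

We have shown that the scattering matrix of any high-contrast metascreen splits exactly into an analytic background and a rational resonant factor, on the whole first radiation continuum. In the subwavelength regime, the transmission zeros are governed by a rank-one perturbation of the capacitance matrix. This perturbation involves the leakage length $\ell$, so the resonances alone do not determine the direction of the Fano asymmetry.

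Some questions are not settled here. The constants in Theorem~\ref{thm:main} depend on the direction of incidence, unlike those in Theorem~\ref{thm:rel}. On the borderline $|\beta-1|=|\mu|$, equation \eqref{eq:quad} has a double root, and the reality of the two zeros depends on higher-order terms. For a tilted dimer at oblique incidence, we have proved a dip of size $O(\delta)$ in case (i) of Theorem~\ref{thm:dimer}, but we claim an exact zero only under the symmetries of Lemma~\ref{lem:sym}(a).

\end{document}
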